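# Dirichlet eigenvalues with a small Neumann window: explicit constants in every dimension and multiplicity, and convergent expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abatangelo, Felli and Léna computed the leading constant in the shift of a simple Dirichlet eigenvalue of a planar domain when a short boundary segment becomes Neumann. We compute the leading constants of all branches of an eigenvalue of any multiplicity, in every dimension, for every ellipsoidal window on a $C^{1,\alpha}$ boundary. The proof uses a relative error bound that is uniform over all windows. For flat boundaries, in dimension two and in all odd dimensions, we show that every branch is a convergent series. In the plane we also compute the second term.

## 1. Setting and previous results

Let $d\ge2$ and $n=d-1$. Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain which near $0$ equals $\{x_d>\phi(x')\}$, where $\phi\in C^{1,\alpha}$, $0<\alpha\le1$, $\phi(0)=0$ and $\nabla\phi(0)=0$. We call the boundary *flat* if $\phi=0$. Write $q(v)=\int_\Omega|\nabla v|^2$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$. A quadratic form and its bilinear form share a symbol.

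For a measurable window $\Sigma\subset\partial\Omega$, let $\lambda_j(\Sigma)$ be the eigenvalues of $q$ on
$$V_\Sigma=\{v\in H^1(\Omega): v=0\text{ a.e. on }\partial\Omega\setminus\Sigma\}.$$
Fix a Dirichlet eigenvalue $\lambda=\lambda_N=\dots=\lambda_{N+m-1}$ of multiplicity $m$, with eigenspace $E$. The *shifts* are
$$s_i(\Sigma)=\lambda-\lambda_{N+i-1}(\Sigma),\qquad s_1\ge\dots\ge s_m\ge0 .$$
Given a nonempty bounded open set $\omega\subset\mathbb R^n$, we write $s_i(\varepsilon)$ when $\Sigma$ is the graph of $\phi$ over $\varepsilon\omega$.

The best previous results known to me are these.

* Gadyl'shin [G] obtained full asymptotic expansions for $d=2$, including multiple eigenvalues. The coefficients are described implicitly; I follow the account in [AFL].
* Abatangelo, Felli and Léna [AFL] treated $d=2$, $m=1$, a flat boundary and $\omega=(-1,1)$. If the normalized eigenfunction behaves like $\beta r^k\sin kt$ at $0$, their main theorem is
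$$s_1(\varepsilon)\sim C_k\beta^2\varepsilon^{2k},\qquad C_k=\frac{k\pi}{2^{2k-1}}\binom{k-1}{\lfloor (k-1)/2\rfloor}^2 .\tag{1}$$
* Felli, Noris and Ognibene [FNO] treated $d\ge3$, $m=1$, $C^{1,1}$ boundaries and strictly star-shaped windows. Their constant is the value of a minimization problem.
* Abatangelo and Ognibene [AO] treated flat boundaries for all $d$ and $m$. They approximate the shifts by the eigenvalues of a torsion form on $E$, with an error that is small compared with the *largest* shift. See [BORS] for a recent abstract first-order theory.

The paper [AO] also states variational coefficients for the smaller shifts. In its arXiv version these are not correct in general, as Example 1 shows. The analogous error for planar domains with a Dirichlet hole was recently corrected by Abatangelo, Léna and Musolino [ALM].

## 2. New results

We begin with the plane, where the improvement of (1) is easiest to read.

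**Theorem A.** *Let $d=2$ and $\omega=(-1,1)$. The space $E$ has an orthonormal basis $u_1,\dots,u_m$ with*
$$u_j(r\cos t,r\sin t)=\beta_jr^{k_j}\sin k_jt+o(r^{k_j}),\qquad \beta_j\neq0,\quad k_1<\dots<k_m.$$
*Put $I_j=\{i<j:k_i\equiv k_j \bmod 2\}$. Then*
$$s_j(\varepsilon)\sim\sigma_j\varepsilon^{2k_j},\qquad \sigma_j=C_{k_j}\beta_j^2\prod_{i\in I_j}\Big(\frac{k_j-k_i}{k_j+k_i}\Big)^2 .\tag{2}$$
*If the boundary is flat, then for small $\varepsilon>0$ the function $\varepsilon^{-2k_j}s_j(\varepsilon)$ is a convergent power series in $\varepsilon^2$ and $\varepsilon^2\log\varepsilon$, and*
$$s_j(\varepsilon)=\sigma_j\varepsilon^{2k_j}\big(1+\theta_j\lambda\,\varepsilon^2|\log\varepsilon|+O(\varepsilon^2)\big).\tag{3}$$
*Here $\theta_j=0$ if $k_j$ is even, and*
$$\theta_j=\frac{k_j}{(k_j+1)^2}\prod_{i\in I_j}\Big(\frac{k_i-1}{k_i+1}\Big)^2\quad\text{if $k_j$ is odd.}$$

### Notation for general dimension

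Let $X(\omega)$ be the space of $f\in H^{1/2}(\mathbb R^n)$ that vanish a.e. outside $\omega$. With $\hat f(\xi)=\int fe^{-ix\cdot\xi}dx$, put
$$[f]^2=(2\pi)^{-n}\int|\xi||\hat f|^2d\xi,\qquad T_\omega(g)=\sup_{f\in X(\omega)}\frac{(\int gf)^2}{[f]^2}.$$
Suprema of quotients run over nonzero elements, and are $0$ if there are none. We use the fractional Poincaré inequality $\|f\|_{L^2}^2\le C\operatorname{diam}(\omega)[f]^2$.

Each $u\in E$ is $C^1$ up to the boundary near $0$. Define
$$g_u(x')=(\partial_du-\nabla\phi\cdot\nabla_{x'}u)(x',\phi(x')).$$
By Lemma 1 below, each nonzero $u\in E$ has a finite vanishing order $k\ge1$ at $0$. Moreover $g_u$ has a nonzero leading term, which is a homogeneous polynomial of degree $k-1$.

Let $k_1<\dots<k_J$ be the orders that occur. Let $E_j$ be the orthogonal complement of $\{\text{order}>k_j\}$ in $\{\text{order}\ge k_j\}$, and let $m_j=\dim E_j$. Then $E=\bigoplus E_j$; this is the order decomposition used in [AO, ALM].

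For $u\in E_j$, let $p_u$ be the leading term of $g_u$. Extend $u\mapsto p_u$ linearly to $E$. This map is injective. Define
$$S_j(u)=\min_{z\in E_1\oplus\dots\oplus E_{j-1}}T_\omega(p_u+p_z),\qquad u\in E_j .$$
Let $\sigma_{j,1}\ge\dots\ge\sigma_{j,m_j}$ be the eigenvalues of $S_j$, and put $s_{j,i}=s_{m_1+\dots+m_{j-1}+i}$.

**Theorem B (all branches).** *For every nonempty bounded open $\omega$, all $\sigma_{j,i}$ are positive and*
$$s_{j,i}(\varepsilon)=\sigma_{j,i}\,\varepsilon^{d-2+2k_j}(1+o(1)).$$
*If $\phi$ is smooth, the $o(1)$ is $O(\varepsilon)$.*

By monotonicity in $\Sigma$, the leading terms are the same for windows lying between the graphs over $(1\pm o(1))\varepsilon\omega$.

### Ellipsoids

Let $\omega=AB$, where $B\subset\mathbb R^n$ is the unit ball and $A$ is symmetric positive definite. Let $\mathcal P_l$ be the space of homogeneous polynomials of degree $l$ on $\mathbb R^n$, with inner product
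$$\int_{S^{n-1}}P(\xi)Q(\xi)\,|A^{-1}\xi|\,dS(\xi).$$
For $n=1$, $dS$ is counting measure. Let $\mathcal B_l$ be an orthonormal basis of the orthogonal complement of $|\xi|^2\mathcal P_{l-2}$ in $\mathcal P_l$. For $p\in\mathcal P_b$ and $Y\in\mathcal B_l$, define the number
$$c_Y(p)=\frac{p(A\partial_\xi)\big(|\xi|^{2t}Y(\xi)\big)}{2^b\,t!\,\Gamma(l+t+d/2)}\quad\text{if } b=l+2t,\ t\in\{0,1,\dots\},$$
and put $c_Y(p)=0$ otherwise.

**Theorem C (explicit constants).** *For $p\in\mathcal P_b$ and $p'\in\mathcal P_{b'}$,*
$$T_{AB}(p,p')=\frac{2\pi^{n}\det A}{b+b'+d}\sum_{l\le\min(b,b')}\ \sum_{Y\in\mathcal B_l}c_Y(p)\,c_Y(p').\tag{4}$$
*For the ball, let $h_l$ and $h_l'$ be the spherical harmonic components of $p$ and $p'$ on $S^{n-1}$. Then*
$$T_B(p,p')=\frac1{2(b+b'+d)}\sum_l\frac{\Gamma(\frac{b+l+n}2)\,\Gamma(\frac{b'+l+n}2)}{\Gamma(\frac{b+l+d}2)\,\Gamma(\frac{b'+l+d}2)}\int_{S^{n-1}}h_lh'_l\,dS .\tag{5}$$

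Thus every $\sigma_{j,i}$ is an eigenvalue of a Schur complement of an explicit $m\times m$ matrix.

### Convergence and uniformity

**Theorem D (convergent expansions).** *Let the boundary be flat and let $\omega$ be any nonempty bounded open set.*

1. *If $d$ is odd, every $s_{j,i}(\varepsilon)$ is a convergent power series in $\varepsilon$ for small $\varepsilon>0$.*
2. *If $d$ is even and $\sigma_{j,i}$ is a simple eigenvalue of $S_j$, there is a function $\Psi$, real analytic near $(0,0)$, such that for small $\varepsilon>0$*
$$s_{j,i}(\varepsilon)=\varepsilon^{d-2+2k_j}\,\Psi(\varepsilon,\varepsilon^d\log\varepsilon).$$
*If $\omega=-\omega$, then $\Psi$ is even in its first variable.*

The simplicity condition always holds if $d=2$ or $m=1$. I do not claim convergence for repeated $\sigma_{j,i}$ in even dimensions $d\ge4$.

Theorem B rests on an estimate for arbitrary windows. Let $\mathcal H_\Sigma$ be the space of harmonic functions in $V_\Sigma$, and put
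$$\delta=\sup_{h\in\mathcal H_\Sigma}\frac{\|h\|^2}{q(h)},\qquad \gamma=\min_{\lambda_j\ne\lambda}\Big|\frac1{\lambda_j}-\frac1\lambda\Big|.$$
Let $\tau_1\ge\dots\ge\tau_m$ be the eigenvalues on $E$ of the torsion form
$$u\mapsto\lambda^2\sup_{h\in\mathcal H_\Sigma}\frac{(u,h)^2}{q(h)}.$$

**Theorem E (arbitrary windows).**

1. *If $\zeta=\delta/\gamma<1$, then for every $i$*
$$(1-\zeta)^2\tau_i\le s_i(\Sigma)\le(1-\zeta)^{-1}\tau_i .$$
*Moreover, $\delta\to0$ as the surface measure of $\Sigma$ tends to $0$.*
2. *There are $C,\varepsilon_0>0$, depending only on $\Omega$, $\alpha$ and $\lambda$, with the following property. Let $\Sigma$ be the graph over any measurable $U\subset\{|x'|\le\varepsilon\}$, where $\varepsilon<\varepsilon_0$. Let $t_1\ge\dots\ge t_m$ be the eigenvalues of $u\mapsto T_U(g_u)$ on $E$. Then*
$$|s_i(\Sigma)-t_i|\le C\varepsilon^\alpha t_i\qquad(1\le i\le m).$$

**Credit for methods.** Schur complements for graded matrices are standard (see [UB]), and [ALM] uses them in Cholesky form. For the ball, the basis in Section 5 is the weighted Jacobi basis of [DKK]. Related explicit solutions on ellipsoids appear in [AJS]. Hänel and Weidl [HW] used a Dirichlet-to-Neumann reduction for Neumann windows in waveguides. I take the idea of treating $\varepsilon$ and a logarithmic term as independent analytic variables from Lanza de Cristoforis [L].

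## 3. Proof of Theorem E

**Part 1.** If $\delta=0$ there is nothing to prove, so let $0<\zeta<1$. Then $V_\Sigma$ contains no nonzero constant, so $q$ is a Hilbert inner product on it. The sum $V_\Sigma=H^1_0(\Omega)\oplus\mathcal H_\Sigma$ is $q$-orthogonal.

Let $R_\Sigma$ and $R_0$ be the inverses of the mixed and Dirichlet Laplacians. Since $(R_\Sigma w,w)=\sup_{v\in V_\Sigma}(w,v)^2/q(v)$, and likewise for $R_0$,
$$K(w):=((R_\Sigma-R_0)w,w)=\sup_{h\in\mathcal H_\Sigma}\frac{(w,h)^2}{q(h)},\qquad 0\le K(w)\le\delta\|w\|^2.\tag{6}$$
The eigenvalues of $K$ on $E$ are $\kappa_i=\tau_i/\lambda^2\le\delta$. The number
$$D_i=\frac1{\lambda_{N+i-1}(\Sigma)}-\frac1\lambda\in[0,\delta]$$
is the $(N+i-1)$-th largest eigenvalue of the form $\mathfrak d(w)=((R_0-1/\lambda)w,w)+K(w)$.

Let $E_<$ and $E_>$ be the Dirichlet spectral subspaces below and above $\lambda$. For $u\in E$ and $w\perp E$, write $a=K(u)^{1/2}$ and $b=K(w)^{1/2}$.

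Let $w\in E_>$, and let $u$ be orthogonal to the first $i-1$ eigenvectors of $K|_E$. Then
$$\mathfrak d(u+w)\le(a+b)^2-\gamma\|w\|^2\le (a+b)^2-\frac{b^2}\zeta\le\frac{a^2}{1-\zeta}\le\frac{\kappa_i}{1-\zeta}\|u+w\|^2 .$$
These vectors $u+w$ form a subspace of codimension $N+i-2$. Hence $D_i\le\kappa_i/(1-\zeta)$.

Now let $w\in E_<$, and let $u$ lie in the span of the first $i$ eigenvectors of $K|_E$. Then
$$\begin{aligned}\mathfrak d(u+w)&\ge(a-b)^2+(\zeta^{-1}-1)b^2+\delta\|w\|^2\\&\ge(1-\zeta)a^2+\delta\|w\|^2\ \ge\ (1-\zeta)\kappa_i\|u+w\|^2 .\end{aligned}$$
These vectors form a subspace of dimension $N+i-1$. Hence $D_i\ge(1-\zeta)\kappa_i$.

Finally $s_i=\lambda^2D_i/(1+\lambda D_i)$, and $\lambda D_i\le\lambda\delta\le\zeta$ because $\gamma<1/\lambda$. This gives both bounds.

Suppose that $\delta\not\to0$ along a sequence of windows whose measure tends to $0$. Along a subsequence there are then $h\in\mathcal H_\Sigma$ with $\|h\|=1$ and $q(h)$ bounded. The embedding in $L^2(\Omega)$ and the trace map to $L^2(\partial\Omega)$ are compact. So a weak $H^1$ limit is harmonic, has norm $1$ and has zero trace, which is impossible.

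**Part 2.** In the coordinates $x'$, the trace map is a bijection $\mathcal H_\Sigma\to X(U)$. If $v\in V_\Sigma$ has trace $f$, Green's formula gives
$$q(u,v)-\lambda(u,v)=-\int g_uf\qquad(u\in E).\tag{7}$$
For harmonic $v=h$ this reads $\lambda(u,h)=\int g_uf$. By Part 1 and the min-max principle, it suffices to prove the following, uniformly over $h\in\mathcal H_\Sigma$ whose trace satisfies $[f]=1$:
$$q(h)=1+O(\varepsilon^\alpha),\qquad\|h\|^2=O(\varepsilon^\alpha).\tag{8}$$

Let $F$ be the Poisson extension of $f$ to $\mathbb R^d_+$, so that $\int|\nabla F|^2=1$. We have $\|f\|_{L^2}^2\le C\varepsilon$, and hence $\|f\|^2_{L^1}\le C\varepsilon^d$. The Poisson formula gives
$$|F(y)|+|y||\nabla F(y)|\le C\varepsilon^{d/2}|y|^{1-d}\qquad(|y|\ge2\varepsilon).$$
Splitting the integral at $|y|=2\varepsilon$, we obtain $\int|y|^\alpha|\nabla F|^2\le C\varepsilon^\alpha$.

The map $\Phi(y)=(y',y_d+\phi(y'))$ flattens the boundary in a fixed ball $B_r$ and has Jacobian $1$. It turns $q$ into a form with coefficient matrix $M(y)=I+O(|y|^\alpha)$. Take $\chi\in C_c^\infty(B_r)$ equal to $1$ on $B_{r/2}$, and put $v=(\chi F)\circ\Phi^{-1}$. The estimates above give $q(v)=1+O(\varepsilon^\alpha)$. Also $\|v\|^2\le C\varepsilon$, since $\|F(\cdot,y_d)\|_{L^2}\le\|f\|_{L^2}$.

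For $w\in H^1_0(\Omega)$ and $\tilde w=w\circ\Phi$,
$$q(v,w)=\int\nabla F\cdot\nabla(\chi\tilde w)+\int\nabla\chi\cdot(F\nabla\tilde w-\tilde w\nabla F)+\int(M-I)\nabla(\chi F)\cdot\nabla\tilde w .$$
The first integral vanishes because $F$ is harmonic. The other two are $O(\varepsilon^{\alpha/2})q(w)^{1/2}$. So the $q$-orthogonal projection $w_0$ of $v$ onto $H^1_0(\Omega)$ satisfies $q(w_0)=O(\varepsilon^\alpha)$. Since $h=v-w_0$ and $q(h)=q(v)-q(w_0)$, (8) follows. ∎

## 4. Proof of Theorem B

**Lemma 1.** *For each nonzero $u\in E$ there is a nonzero homogeneous harmonic polynomial $P$ of degree $k\ge1$, vanishing on $\{x_d=0\}$, such that*
$$u=P+o(|x|^k),\qquad g_u=\partial_dP(\cdot,0)+o(|x'|^{k-1}).$$
*The polynomial $\partial_dP(\cdot,0)$ is nonzero. If $\phi$ is smooth, the last error is $O(|x'|^k)$.*

*Proof.* We use the following theorem of Kenig and Zhao [KZ, Theorem 1.1]. Let $W$ be a nontrivial harmonic function in a $C^1$-Dini domain, vanishing on the boundary near the boundary point $0$. Then there is a nonzero homogeneous harmonic polynomial $P$, of some degree $k\ge 1$, with $W=P+o(|X|^k)$ and $\nabla W=\nabla P+o(|X|^{k-1})$.

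Apply this to $W(x,t)=e^{\sqrt\lambda t}u(x)$ in a $C^{1,\alpha}$ subdomain of $\Omega\times\mathbb R$ that coincides with $\Omega\times\mathbb R$ near $0$. The function $W$ is nontrivial there because $u$ is analytic and $\Omega$ is connected.

Since $W(rx,rt)=e^{\sqrt\lambda rt}W(rx,0)$, the polynomial $P$ does not depend on $t$. The boundary condition forces $P=0$ on $\{x_d=0\}$. Uniqueness for the Cauchy problem then gives $\partial_dP(\cdot,0)\neq0$. If $\phi$ is smooth then so is $g_u$, and Taylor's theorem gives the last claim. ∎

Write $u=\sum u_j$ with $u_j\in E_j$, and put
$$G(u)=T_\omega(p_u),\qquad D_\varepsilon u=\sum_j\varepsilon^{k_j-1}u_j .$$
The form $G$ is positive definite, because $u\mapsto p_u$ is injective and $C_c^\infty(\omega)\subset X(\omega)$. Hence each $S_j$ is positive definite.

By Lemma 1 and finite dimensionality, $g_u(\varepsilon\,\cdot)=p_{D_\varepsilon u}+o(\|D_\varepsilon u\|)$ in $L^2(\omega)$, uniformly in $u$. Scaling gives $T_{\varepsilon\omega}(g)=\varepsilon^dT_\omega(g(\varepsilon\,\cdot))$. Since $T_\omega^{1/2}$ is a continuous seminorm on $L^2(\omega)$,
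$$T_{\varepsilon\omega}(g_u)=(1+o(1))\,\varepsilon^dG(D_\varepsilon u)\quad\text{uniformly in }u.\tag{9}$$
For smooth $\phi$ the error is $O(\varepsilon)$.

Completing squares successively in $u_1,u_2,\dots$ gives linear maps $L_{ji}:E_i\to E_j$ with $G(u)=\sum_jS_j(u_j+\sum_{i>j}L_{ji}u_i)$. Therefore
$$G(D_\varepsilon u)=\sum_j\varepsilon^{2k_j-2}S_j(\tilde u_j),\qquad\tilde u_j=u_j+\sum_{i>j}\varepsilon^{k_i-k_j}L_{ji}u_i .$$
The map $u\mapsto\tilde u$ is $I+O(\varepsilon)$. By min-max, the eigenvalues of $u\mapsto G(D_\varepsilon u)$ are $(1+O(\varepsilon))\varepsilon^{2k_j-2}\sigma_{j,i}$. Now combine this with (9) and Theorem E(2), taking $\alpha=1$ in the smooth case. ∎

## 5. Proof of Theorem C

The substitution $x=Ay$ gives $T_{AB}(g)=\det A\cdot\widetilde T(g\circ A)$, where
$$\widetilde T(g)=\sup_{f\in X(B)}\frac{(\int gf)^2}{\mathcal E(f)},\qquad\mathcal E(f)=(2\pi)^{-n}\int|A^{-1}\xi|\,|\hat f|^2d\xi .$$

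**An orthogonal family.** Let $Y\in\mathcal B_l$ and $j\ge0$, and put $\kappa=l+d/2$. Define $f_{Y,j}$ by
$$\hat f_{Y,j}(\xi)=(-i)^l\,Y(\xi/|\xi|)\,|\xi|^{-d/2}J_{\kappa+2j}(|\xi|).$$
The Fourier transform of $(1-|x|^2)_+^a$ is a positive multiple of $|\xi|^{-a-n/2}J_{a+n/2}(|\xi|)$ [SW, Ch. IV]. So $f_{Y,j}$ is a real multiple of $\Delta^jY(\partial)(1-|x|^2)_+^{l+2j+1/2}$. It therefore equals $w_B:=(1-|x|^2)_+^{1/2}$ times a polynomial of degree at most $l+2j$.

The union of all the $\mathcal B_l$ is orthonormal on the sphere for the weight $|A^{-1}\xi|$. For degrees of equal parity this holds by construction. For opposite parity it holds because the weight is even.

The Weber–Schafheitlin formula [W, §13.41] states that, for $\mu,\nu>0$,
$$\int_0^\infty J_\mu J_\nu\frac{dr}r=\frac2\pi\,\frac{\sin(\pi(\mu-\nu)/2)}{\mu^2-\nu^2},$$
with value $1/(2\nu)$ when $\mu=\nu$. Polar coordinates now show that the $f_{Y,j}$ lie in $X(B)$, are $\mathcal E$-orthogonal, and satisfy
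$$\mathcal E(f_{Y,j})=\frac{(2\pi)^{-n}}{2(\kappa+2j)} .\tag{10}$$

**Completeness.** The polynomials $|\xi|^{2j}Y$ with $l+2j\le L$ form a basis of the polynomials of degree at most $L$. Counting dimensions, the $f_{Y,j}$ span all products of $w_B$ with polynomials.

By dilation and mollification, $C_c^\infty(B)$ is dense in $X(B)$. Given $\psi\in C_c^\infty(B)$, choose polynomials $Q_\nu$ converging in $C^1(\overline{2B})$ to $\psi/w_B$, extended by zero. Multiplication by compactly supported $C^1$ functions is continuous on $H^{1/2}$, so $w_BQ_\nu\to\psi$ in $H^{1/2}$. Hence the family is complete.

**Pairing with polynomials.** For $p\in\mathcal P_b$ we have $\int(p\circ A)f_{Y,j}=p(iA\partial)\hat f_{Y,j}(0)$. Insert the power series of $J_{\kappa+2j}$. The pairing vanishes unless $b=l+2t$ for an integer $t\ge j$. In that case
$$\int(p\circ A)f_{Y,j}=\frac{(-1)^j\,p(A\partial)(|\xi|^{2t}Y)}{2^{b+d/2}\,(t-j)!\,\Gamma(\kappa+t+j+1)} .\tag{11}$$

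**Summation.** Let also $b'=l+2t'$. Put
$$W_j=\frac1{(t-j)!\,(t'-j)!\,\Gamma(\kappa+t+j)\,\Gamma(\kappa+t'+j)}$$
for $j\le\min(t,t')$, and $W_j=0$ for larger $j$. The identity
$$(\kappa+t+j)(\kappa+t'+j)-(t-j)(t'-j)=(\kappa+2j)(\kappa+t+t')$$
shows that
$$\frac{\kappa+2j}{(t-j)!\,(t'-j)!\,\Gamma(\kappa+t+j+1)\,\Gamma(\kappa+t'+j+1)}=\frac{W_j-W_{j+1}}{\kappa+t+t'} .$$
Since $\kappa+t+t'=(b+b'+d)/2$, the sum over $j$ telescopes to $2W_0/(b+b'+d)$.

By Parseval's identity, (10) and (11), the contribution of $Y$ to $\widetilde T(p\circ A,p'\circ A)$ is
$$(2\pi)^n\,2^{1-d}\,\frac2{b+b'+d}\,c_Y(p)c_Y(p').$$
This proves (4).

If $A=I$, the $Y$ are spherical harmonics, and [SW, Ch. IV]
$$\int_{S^{n-1}}e^{-i\theta\cdot\xi}Y(\theta)\,dS(\theta)=(2\pi)^{n/2}(-i)^l\,Y(\xi/|\xi|)\,|\xi|^{1-n/2}J_{l+n/2-1}(|\xi|).$$
For $n=1$ this formula is elementary. Applying $p(i\partial)$ at $\xi=0$ gives
$$\int_{S^{n-1}}pY\,dS=2\pi^{n/2}\,\frac{\Gamma(l+t+d/2)}{\Gamma(l+t+n/2)}\,c_Y(p).$$
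Substituting this in (4) gives (5). ∎

## 6. Proof of Theorem D

Let $\Omega\cap B_r=B_r^+$, and let $\chi$ be as in Section 3. We identify $\mathbb R^n$ with $\{x_d=0\}$ and put $q_\mu=q-\mu(\cdot,\cdot)$.

**Step 1: a local solution operator.** The Bessel series give a radial fundamental solution of $-\Delta-\mu$ of the form
$$\Gamma_\mu(x)=|x|^{2-d}A_1(\mu|x|^2)+\mu^{d/2-1}A_2(\mu|x|^2)\log|x| .$$
Here and below, the $A_i$ are entire with real coefficients, and logarithmic terms are absent for odd $d$.

Put $P_\mu=-2\partial_d\Gamma_\mu$. Then $P_0$ is the Poisson kernel, and $P_\mu=P_0-x_dK_\mu$ with
$$K_\mu(x)=\mu|x|^{2-d}A_3(\mu|x|^2)+\mu^{d/2}A_4(\mu|x|^2)\log|x|,\qquad A_4=4A_2' .$$
For $d=2$ we have $A_2(z^2)=-J_0(z)/(2\pi)$, so $A_4(0)=1/(2\pi)$.

For smooth $f$ on $\mathbb R^n$ supported near $0$, put
$$v_\mu f=\chi\int P_\mu(\cdot-y)f(y)\,dy.$$
The function $x_dK_\mu$ and its gradient are locally bounded by $C|x'|^{1-n}(1+|\log|x'||)$, which is locally integrable on $\mathbb R^n$. Hence $v_\mu f$ is $C^1$ up to the boundary and has trace $f$. Near $0$, its outer normal derivative is $(-\Delta)^{1/2}f+K_\mu*f$. Young's inequality on horizontal slices also gives $\|v_\mu f\|_{H^1}\le C\|f\|_{H^{1/2}}$.

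Moreover $(-\Delta-\mu)v_\mu f=\psi_\mu f:=\int\psi_\mu(\cdot,y)f(y)\,dy$, where
$$\psi_\mu(x,y)=-2\nabla\chi(x)\cdot\nabla P_\mu(x-y)-\Delta\chi(x)\,P_\mu(x-y).$$
This kernel vanishes for $|x|<r/2$. It is therefore an $L^2(\Omega)$-valued analytic function of $(y,\mu)$ near $(0,\lambda)$.

Let $w\in H^1(\Omega)$ have trace $f'$ supported near $0$. Green's formula gives
$$q_\mu(v_\mu f,w)=[f,f']+\iint K_\mu(x-y)f(x)f'(y)\,dx\,dy+(\psi_\mu f,w).\tag{12}$$
By mollification, $v_\mu$ and (12) extend to all $f\in H^{1/2}$ supported near $0$.

**Step 2: reduction to $E$.** Let $\mathcal R_\mu$ be the Dirichlet resolvent $(-\Delta-\mu)^{-1}$ on $E^\perp$, extended by $0$ on $E$. It is analytic near $\mu=\lambda$. Put
$$w_\mu f=v_\mu f-\mathcal R_\mu\psi_\mu f,\qquad \mathcal Z=H^1_0(\Omega)\cap E^\perp.$$
Then $V_{\varepsilon\omega}=\mathcal Z\oplus E\oplus w_\mu X(\varepsilon\omega)$. For real $\mu$ near $\lambda$, the form $q_\mu$ is nondegenerate on $\mathcal Z$. By (12), $\mathcal Z$ is $q_\mu$-orthogonal to the other two summands.

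For $u\in E$, (12) gives
$$q_\mu(w_\mu f,u)=-\int g_{u,\mu}f,\qquad g_{u,\mu}(y):=-(\psi_\mu(\cdot,y),u).$$
The function $g_{u,\mu}(y)$ is analytic in $(y,\mu)$, and $g_{u,\lambda}=g_u$ by (7). Also
$$q_\mu(w_\mu f,w_\mu f')=[f,f']+\iint\big(K_\mu(x-y)+H_\mu(x,y)\big)f(x)f'(y)\,dx\,dy,\tag{13}$$
where
$$H_\mu(x,y)=\big(\psi_\mu(\cdot,x),\ \chi P_\mu(\cdot-y)-\mathcal R_\mu\psi_\mu(\cdot,y)\big).$$
The last integral runs over $\Omega\setminus B_{r/2}$, so $H_\mu(x,y)$ is analytic in $(x,y,\mu)$ near $(0,0,\lambda)$. It is symmetric in $x$ and $y$ because the form (13) is symmetric.

Now take $f,f'\in X(\omega)$ and insert $f(\cdot/\varepsilon)$ and $f'(\cdot/\varepsilon)$ in (13). The result is $\varepsilon^{n-1}\mathfrak b(f,f')$, where $\mathfrak b(f,f')=[f,f']+\iint L(x,y)f(x)f'(y)$. With $\rho=|x-y|$ and $\eta=\varepsilon^d\log\varepsilon$, the kernel is
$$L=\varepsilon^2\mu\rho^{2-d}A_3(\mu\varepsilon^2\rho^2)+\mu^{d/2}A_4(\mu\varepsilon^2\rho^2)(\eta+\varepsilon^d\log\rho)+\varepsilon^dH_\mu(\varepsilon x,\varepsilon y).\tag{14}$$

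Regard $\varepsilon,\eta,\mu$ as independent variables near $(0,0,\lambda)$. By Schur's test, $L$ defines an analytic family of bounded operators on $L^2(\omega)$. This family vanishes at $\varepsilon=\eta=0$. So for $g\in L^2(\omega)$, the equation $\mathfrak b(f,\cdot)=\int g\,\cdot$ has a unique solution $f\in X(\omega)$.

Put $\mathsf T(g,g')=\int g'f$. This form is symmetric, is analytic in $(\varepsilon,\eta,\mu)$, and equals $T_\omega$ at $\varepsilon=\eta=0$.

A vector $z+u+w_\mu f$ lies in the kernel of $q_\mu$ on $V_{\varepsilon\omega}$ exactly when $z=0$ and
$$q_\mu(w_\mu f,w_\mu f')=\int g_{u,\mu}f',\qquad(\lambda-\mu)(u,u')=\int g_{u',\mu}f$$
for all $f'\in X(\varepsilon\omega)$ and $u'\in E$. The first equation determines $f$ from $u$. So for $\eta=\varepsilon^d\log\varepsilon$, a real $\mu$ near $\lambda$ is a mixed eigenvalue if and only if the form
$$\mathcal M(u)=\varepsilon^d\,\mathsf T\big(g_{u,\mu}(\varepsilon\,\cdot)\big)-(\lambda-\mu)\|u\|^2$$
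is degenerate on $E$.

**Step 3: rescaling.** Fix $j$, and put $\ell=d-2+2k_j$ and $\mu=\lambda-\varepsilon^\ell\sigma$. For $u=\sum u_a$ with $u_a\in E_a$, set
$$Z_\varepsilon u=\sum_{a<j}\varepsilon^{k_j-k_a}u_a+\sum_{a\ge j}u_a,\qquad\tilde g_u=\varepsilon^{1-k_j}g_{Z_\varepsilon u,\mu}(\varepsilon\,\cdot).$$
The difference $g_{u,\mu}-g_u$ is divisible by $\lambda-\mu=\varepsilon^\ell\sigma$, and $\ell>k_j-1$. Also $g_{u_a}$ is analytic with leading term $p_{u_a}$ of degree $k_a-1$. Hence $\tilde g_u$ extends analytically in $(\varepsilon,\sigma)$ across $\varepsilon=0$, where it equals $p_{u_1+\dots+u_j}$.

It follows that the form
$$\mathcal Q(\varepsilon,\eta,\sigma)(u):=\varepsilon^{-\ell}\mathcal M(Z_\varepsilon u)=\mathsf T(\tilde g_u)-\sigma\|Z_\varepsilon u\|^2$$
is analytic, and is real for real arguments. Moreover
$$\mathcal Q(0,0,\sigma)(u)=G(u_1+\dots+u_j)-\sigma\sum_{a\ge j}\|u_a\|^2 .\tag{15}$$
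By the Schur determinant formula,
$$\det\mathcal Q(0,0,\sigma)=c\,(-\sigma)^{m_{j+1}+\dots+m_J}\det(S_j-\sigma),\qquad c>0 .$$
By Step 2, $\sigma(\varepsilon):=\varepsilon^{-\ell}s_{j,i}(\varepsilon)$ is a zero of $\det\mathcal Q(\varepsilon,\varepsilon^d\log\varepsilon,\cdot)$. By Theorem B, $\sigma(\varepsilon)\to\sigma_{j,i}>0$.

**Step 4: even $d$.** If $\sigma_{j,i}$ is a simple eigenvalue of $S_j$, the analytic implicit function theorem gives $\sigma(\varepsilon)=\Psi(\varepsilon,\varepsilon^d\log\varepsilon)$.

Suppose also that $\omega=-\omega$, and fix $\eta$ and $\sigma$. The substitution $(\varepsilon,x,y)\mapsto(-\varepsilon,-x,-y)$ preserves $\mu$, $L$ and $g_{u,\mu}(\varepsilon x)$. So $\mathcal M$ is even in $\varepsilon$, and so is $\det\mathcal Q=\varepsilon^{-\ell m}(\det Z_\varepsilon)^2\det\mathcal M$. By uniqueness, $\Psi$ is even in $\varepsilon$.

**Step 5: odd $d$.** Now $\mathcal Q$ does not depend on $\eta$. We claim that, for small real $\varepsilon$ of either sign, all zeros of $\det\mathcal Q(\varepsilon,\cdot)$ near $\sigma_{j,i}$ are real.

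Otherwise there are real $\varepsilon\to0$, nonreal $\sigma\to\sigma_{j,i}$ and complex unit vectors $u$ with $\mathcal Q(\varepsilon,\sigma)u=0$. Since $\mathcal Q(\varepsilon,\sigma)^*=\mathcal Q(\varepsilon,\bar\sigma)$,
$$u^*\,\frac{\mathcal Q(\varepsilon,\sigma)-\mathcal Q(\varepsilon,\bar\sigma)}{\sigma-\bar\sigma}\,u=0 .$$
A limit of these unit vectors satisfies $u^*\mathcal Qu=u^*\partial_\sigma\mathcal Q\,u=0$ at $(0,\sigma_{j,i})$. By (15) and the positivity of $G$, this forces $u=0$. The claim follows.

By the Weierstrass preparation theorem, these zeros are the roots of a monic polynomial with coefficients analytic in $\varepsilon$. Rellich's lemma [R] states that if such a polynomial has only real roots for all small real $\varepsilon$, then its roots can be chosen analytic near $\varepsilon=0$. Distinct analytic roots do not meet for small $\varepsilon>0$.

The function $\sigma(\varepsilon)$ is continuous for $\varepsilon>0$. Indeed, for $\varepsilon'$ near $\varepsilon$, the diffeomorphism $x\mapsto x+(\varepsilon'/\varepsilon-1)\chi(x)x$ of $\Omega$ is $C^1$-close to the identity and maps $\varepsilon\omega$ to $\varepsilon'\omega$. So $\sigma(\varepsilon)$ coincides with one of the analytic roots. ∎

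## 7. Proof of Theorem A

For $n=1$ each $\mathcal P_b$ is one-dimensional, so every $m_j$ equals $1$. Lemma 1 gives the basis $u_j$, and $p_{u_j}=\beta_jk_jx^{k_j-1}$.

Write $T=T_{(-1,1)}$. In Theorem C we have $\mathcal B_0=\{1/\sqrt2\}$ and $\mathcal B_1=\{\xi/\sqrt2\}$, and the other $\mathcal B_l$ are empty. The only nonzero $c_Y(x^b)$ equals $2^{-b-1/2}\binom b{\lfloor b/2\rfloor}$. Put $e_k=kx^{k-1}/\sqrt{2kC_k}$. Then (4) becomes
$$T(e_k,e_{k'})=\begin{cases}1/(k+k')&\text{if } k\equiv k' \bmod 2,\\ 0&\text{otherwise.}\end{cases}$$

Let $e^*=e_{k_j}+\sum_{i\in I_j}c_ie_{k_i}$ be $T$-orthogonal to all $e_{k_i}$ with $i<j$. Then $S_j(u_j)=2k_jC_{k_j}\beta_j^2\,T(e^*)$. The rational function
$$R(w)=\frac1{w+k_j}+\sum_{i\in I_j}\frac{c_i}{w+k_i}$$
satisfies $R(k)=T(e^*,e_k)$ for $k\equiv k_j \bmod 2$. It vanishes at infinity and at each $k_i$ with $i\in I_j$. Its residue at $-k_j$ is $1$. Hence
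$$R(w)=\frac\Pi{w+k_j}\prod_{i\in I_j}\frac{w-k_i}{w+k_i},\qquad\Pi=\prod_{i\in I_j}\frac{k_j-k_i}{k_j+k_i}.$$
So $T(e^*)=R(k_j)=\Pi^2/(2k_j)$, and Theorem B gives (2).

Now let the boundary be flat. Theorem D(2) gives the convergent series, with
$$\Psi(\varepsilon,\eta)=\sigma_j+\partial_\eta\Psi(0,0)\,\eta+O(\varepsilon^2+\eta^2).$$
At $\varepsilon=0$, the kernel (14) is the constant $\lambda\eta/(2\pi)$. Therefore, at $\varepsilon=0$,
$$\mathsf T(g)=T(g)-\frac{\lambda\eta}{2\pi}T(g,1)^2+O(\eta^2).$$
By the Schur determinant formula, $\Psi(0,\eta)$ is the minimum of $\mathsf T(p_{u_j}+p_z)$ over $z\in E_1\oplus\dots\oplus E_{j-1}$. At $\eta=0$ the minimizing polynomial is a multiple of $e^*$. Differentiating the minimum gives
$$\frac{\partial_\eta\Psi(0,0)}{\sigma_j}=-\frac\lambda{2\pi}\,\frac{T(e^*,1)^2}{T(e^*)} .$$
Since $1=\sqrt\pi\,e_1$, the number $T(e^*,1)$ is $0$ for even $k_j$ and $\sqrt\pi R(1)$ for odd $k_j$. In both cases the right side equals $-\lambda\theta_j$. Setting $\eta=-\varepsilon^2|\log\varepsilon|$ gives (3). ∎

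## 8. Examples

**Example 1: the square.** Let $\Omega=(-\frac\pi2,\frac\pi2)\times(0,\pi)$ and $\lambda=\lambda_5=\lambda_6=10$. An orthonormal basis of $E$ is
$$u=\tfrac2\pi\cos x_1\sin3x_2,\qquad v=\tfrac2\pi\cos3x_1\sin x_2.$$
The basis of Theorem A is $u_1=(3u+v)/\sqrt{10}$ and $u_2=(u-3v)/\sqrt{10}$. It has
$$k_1=1,\quad\beta_1^2=\frac{40}{\pi^2},\qquad k_2=3,\quad\beta_2^2=\frac{32}{5\pi^2}.$$
For the window $(-\varepsilon,\varepsilon)\times\{0\}$, Theorem A gives
$$\lambda_5(\varepsilon)=10-\frac{20}\pi\varepsilon^2-\frac{50}\pi\varepsilon^4|\log\varepsilon|+O(\varepsilon^4),\qquad\lambda_6(\varepsilon)=10-\frac3{5\pi}\varepsilon^6+O(\varepsilon^8).$$

The rule in [AO], stated there for thin tubes and carried over to Neumann windows, restricts the limit torsion form to $E_2$ without minimizing over $E_1$. It would give the coefficient $C_3\beta_2^2=12/(5\pi)$ for $\lambda_6$, which is four times the true value.

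**Example 2: the ball in $\mathbb R^3$.** Let $\Omega$ be a unit ball and let $\Sigma$ be a cap of angular radius $\varepsilon$. Let $\lambda$ be an eigenvalue of angular momentum $L$, so that $m=2L+1$.

By the Rellich identity, the normal derivatives of normalized eigenfunctions are $\sqrt{2\lambda}$ times normalized spherical harmonics of degree $L$. The associated Legendre functions satisfy
$$|P_L^l(\cos\vartheta)|\sim\frac{(L+l)!}{2^l\,l!\,(L-l)!}\,\vartheta^l\qquad(\vartheta\to0).$$
So for azimuthal number $l$, the leading polynomial $p$ is harmonic of degree $l$, with
$$\int_{S^1}p^2\,dS=\lambda(2L+1)\frac{(L+l)!}{4^l\,(l!)^2\,(L-l)!}.$$
By (5), these polynomials are mutually $T_B$-orthogonal. Theorems B and C then give all $2L+1$ shifts:
$$\frac{2\lambda(2L+1)}{\pi\,(2l+1)!!\,(2l+3)!!}\,\frac{(L+l)!}{(L-l)!}\;\varepsilon^{2l+3}\,(1+O(\varepsilon)),$$
once for $l=0$ and twice for each $l=1,\dots,L$.
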